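\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\G{\Gamma}
\def\wh{\widehat}
\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\fa{\mathfrak a}
\def\fJ{\mathfrak J}
\def\e{\varepsilon}

\title{Grothendieck pairs of K\"ahler groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth complex projective surfaces $X_0$ and $X_1$ with non-isomorphic, residually finite fundamental groups, and an embedding $\pi_1X_0\hookrightarrow\pi_1X_1$ that induces an isomorphism of profinite completions. Thus Grothendieck's question about profinite completions has a negative answer within the class of K\"ahler groups.
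\end{abstract}

\maketitle

The \'etale fundamental group of a smooth complex projective variety $X$ is the profinite completion $\wh{\pi_1X}$ of its topological fundamental group. In 1970 Grothendieck \cite{Gr} asked whether a homomorphism $u$ between finitely presented, residually finite groups has to be an isomorphism when $\wh u$ is one. A proper embedding $u$ for which $\wh u$ is an isomorphism is now called a \emph{Grothendieck pair}. Finitely generated pairs were found by Platonov and Tavgen \cite{PT} and finitely presented ones by Bridson and Grunewald \cite{BG}. Bridson \cite{Br} showed that every finitely presented, residually finite group is a retract of the larger group in a pair whose smaller group is free-by-free. In this paper we answer Grothendieck's question for fundamental groups of projective varieties.

\begin{thmA}\label{t:A}
For every $n\ge1$ there are smooth complex projective surfaces whose fundamental groups $\G_0,\dots,\G_n$ are residually finite and pairwise non-isomorphic, and embeddings
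$$\G_0\hookrightarrow\G_1\hookrightarrow\dots\hookrightarrow\G_n,$$
each of infinite index, that induce isomorphisms of profinite completions.
\end{thmA}

It follows that a residually finite K\"ahler group is not determined by its tensor categories of representations over all commutative rings (Section \ref{s:local}).

To my knowledge, no Grothendieck pair of K\"ahler groups was known before. Hughes, Llosa Isenrich, Py, Stover and Vidussi \cite{HLPSV} proved that products of cocompact Fuchsian groups, and certain of their coabelian subgroups, are Grothendieck rigid among residually finite K\"ahler groups. Galois conjugation, following Serre \cite{Se2}, gives non-isomorphic K\"ahler groups with the same profinite completion, but it does not supply a homomorphism between them. The recent projective surfaces of Hu and Wu \cite{HW} have infinite fundamental groups with trivial profinite completion; these groups are not residually finite, and we do not use them.

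Theorem \ref{t:A} will be deduced from two other results. Say that a group $G$ has a \emph{projective action} if it acts properly discontinuously and holomorphically on a simply connected complex manifold, and some subgroup of finite index acts freely with projective quotient. An element is \emph{elliptic} if it has a fixed point. Throughout, $p$ is a prime with $p\equiv1 \bmod 6$, and $k=\mathbb F_p$. If $h$ has order dividing $p-1$, then $e_\lambda(h)\in k[\<h\>]$ denotes the projection onto the $\lambda$-eigenspace of $h$. Ideals are two-sided.

\begin{thmA}\label{t:B}
Let $G$ have a projective action, let $h_0=1,h_1,\dots,h_r$ be elliptic elements of odd order dividing $p-1$, and let $V$ be a finite-dimensional $k$-vector space. There is a closed surface group $B$ and a free $k[G]$-module $M$ of finite positive rank, with a $k[G]$-linear action of $B$, such that the following hold.
\begin{enumerate}
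\item The $(G\times B)$-submodules of $M$ are the $\fa M$, with $\fa$ an ideal of $k[G]$.
\item Let $L$ be a quotient of the $k[G]$-bimodule $k[G]\otimes V$ by a sub-bimodule generated by elements of the form $e_\lambda(h_i)\otimes v$. If
$$\G_L=(L\otimes_{k[G]}M)\rtimes(G\times B)$$
is residually finite, then it is the fundamental group of a smooth projective surface.
\end{enumerate}
\end{thmA}

\begin{thmA}\label{t:C}
There is a prime $p\equiv 1\bmod 6$, a residually finite group $G$ with a projective action and no $p$-torsion, and ideals $J_1,J_2,J_3\subset k[G]$, each generated by finitely many idempotents $e_\lambda(h)$ with $h$ elliptic of odd order dividing $p-1$, such that:
\begin{enumerate}
\item $k[G]/(J_1+J_2+J_3)$ is non-zero and has no non-zero finite modules;
\item for $i\ne j$, the finite modules of $k[G]/(J_i+J_j)$ separate its elements;
\item $(J_1+J_2)\cap(J_1+J_3)=J_1+(J_2\cap J_3)$.
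\end{enumerate}
\end{thmA}

The deduction of Theorem \ref{t:A} is a linear analogue of the fibre product construction used in \cite{PT,BG,Br}. The surfaces in Theorem \ref{t:B} are made by killing powers of vanishing cycles in a family of curves, a method due to Bogomolov and Katzarkov \cite{BK}; our task is to identify the resulting group exactly. Theorem \ref{t:C} exploits Turing's observation \cite{Tu} that non-abelian connected compact Lie groups cannot be approximated by finite groups.

\section{The Construction}

Let $A$ be a ring with ideals $J_1,J_2,J_3$. Write $f_1,f_2,f_3$ for the standard basis of $A^3$ and $A^3_0$ for the elements with coordinate sum $0$. Define bimodules
\begin{align*}
L(A)&=A^3_0\big/\big(J_1(f_2-f_3)+J_2(f_3-f_1)+J_3(f_1-f_2)\big),\\
L'(A)&=A/(J_2+J_3)\oplus A/(J_1+J_3)\oplus A/(J_1+J_2).
\end{align*}

\begin{lemma}\label{l:LL}
The natural map $L(A)\to L'(A)$ has cokernel $A/(J_1+J_2+J_3)$. It is injective if $(J_1+J_2)\cap(J_1+J_3)=J_1+(J_2\cap J_3)$. It is bijective if $J_1+J_2+J_3=A$.
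\end{lemma}

\begin{proof}
The coordinate sum identifies the cokernel. Suppose that $(x_1,x_2,x_3)\in A_0^3$ dies in $L'(A)$. Using the second and third relations of $L(A)$, we can arrange that $x_1=0$. Then $x_2=-x_3$ lies in $(J_1+J_2)\cap(J_1+J_3)$. Both $J_1$ and $J_2\cap J_3$ annihilate $f_2-f_3$ in $L(A)$, which proves the second assertion. If $J_1+J_2+J_3=A$, the images of $J_2$ and $J_3$ in $A/J_1$ are comaximal, so their intersection is the image of $J_2J_3+J_3J_2$. Hence the second assertion applies.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:A}.}
Take $G$ and $J_1,J_2,J_3$ from Theorem \ref{t:C}, and put $L=L(k[G])$ and $L'=L'(k[G])$. Apply Theorem \ref{t:B} with $V=k^{3n}$ and with the elliptic elements that occur in generators of the $J_i$. Since $h_0=1$, the relations $1\otimes v$ are allowed, so each bimodule $L_j=L^{n-j}\oplus (L')^{j}$ has the form required in Theorem \ref{t:B}(2). Define $\G_j=\G_{L_j}$.

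By Lemma \ref{l:LL} and Theorem \ref{t:C}, the map $L\to L'$ is injective with infinite cokernel. As $M$ is free, we obtain embeddings $\G_j\hookrightarrow\G_{j+1}$ of infinite index.

Let $N$ be a normal subgroup of finite index in $G$, and let $\fa_N$ be the kernel of $k[G]\to k[G/N]$. The quotient of $\G_j$ by the normal closure of $N$ is
\begin{equation}\label{e:quot}
\big((L_j/\fa_NL_j)\otimes_{k[G]}M\big)\rtimes(G/N\times B).
\end{equation}
Every finite quotient of $\G_j$ factors through one of these groups. By Theorem \ref{t:C}(1), the images of the $J_i$ generate the unit ideal of $k[G/N]$. So Lemma \ref{l:LL} shows that our embeddings induce isomorphisms between the groups \eqref{e:quot}, and hence between the profinite completions.

The groups \eqref{e:quot} are virtually surface groups, $G$ is residually finite, and $\bigcap_N\fa_NL'=0$ by Theorem \ref{t:C}(2). Therefore $\G_n$ is residually finite, and so are its subgroups $\G_j$. By Theorem \ref{t:B}, each $\G_j$ is the fundamental group of a smooth projective surface.

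Finally, $P_j=L_j\otimes_{k[G]} M$ is the set of solutions of $x^p=1$ in $\G_j$. Hence the largest $\nu$ for which $P_j$ maps onto $S^\nu$, for some simple $\G_j$-module $S$, is an invariant of the group $\G_j$. Now $P_j$ is a quotient of $M^{2n+j}$, so by Theorem \ref{t:B}(1) any such $S$ is $M/\mathfrak mM$ for a maximal ideal $\mathfrak m$. The module $P_j/\mathfrak mP_j$ is a quotient of $S^{2n+j}$, and equals $S^{2n+j}$ if $\mathfrak m\supset J_1+J_2+J_3$. Thus $\nu=2n+j$.
\qed

\begin{remark}
We do not claim that the embeddings are induced by morphisms of varieties. Nor do we settle the question, raised in \cite{HLPSV}, of whether infinitely many residually finite K\"ahler groups can share a profinite completion.
\end{remark}

\section{Vanishing cycles}

This section proves Theorem \ref{t:B}.

\subsection*{Two general lemmas}
Let $U$ be the complement of a normal crossing divisor in a smooth projective variety $X$. The \emph{local subgroups} of $\pi_1U$ are the conjugates of the images of $\pi_1(U\cap O)$, where $O$ is a small ball about a point of $X\smallsetminus U$. They are abelian and generated by meridians. Their elements are called \emph{local}. The next lemma is a version of a standard argument of Serre and Koll\'ar.

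\begin{lemma}\label{l:fill}
Let $\pi'<\pi_1U$ have finite index and let $\rho:\pi'\to\Lambda$ be an epimorphism onto a residually finite group. Suppose that the intersection of $\pi'$ with each local subgroup has finite image, and that $\ker\rho$ is generated by local elements. Then $\Lambda$ is the fundamental group of a smooth projective surface.
\end{lemma}

\begin{proof}
The finite images in question fall into finitely many conjugacy classes. Choose a normal subgroup $\Lambda_1$ of finite index that meets them all trivially, and let $Z$ be the normalisation of $X$ in the cover of $U$ corresponding to $\rho^{-1}(\Lambda_1)$. Then $Z$ is projective and has only quotient singularities. Its fundamental group is obtained from $\rho^{-1}(\Lambda_1)$ by killing the local elements, so $\pi_1Z=\Lambda_1$, and $\Lambda$ acts on the universal cover of $Z$.

A $\Lambda/\Lambda_1$-equivariant projective resolution $Z'$ has the same fundamental group \cite[Theorem 7.8]{Ko}. The finite group $\Lambda/\Lambda_1$ acts freely on some simply connected smooth projective surface $P$ \cite[Proposition 15]{Se1}. The quotient of $Z'\times P$ has fundamental group $\Lambda$, and we cut it down to a surface by hyperplane sections.
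\end{proof}

Consider an oriented surface with a base point on its boundary, and a puncture $x$. A \emph{lasso} about $x$ follows a path to $x$, encircles $x$ and returns. It is \emph{simple} if the path is embedded.

\begin{lemma}\label{l:lasso}
The simple lassos about $x$ generate the normal closure of any lasso about $x$.
\end{lemma}

\begin{proof}
Write $\ell(\gamma)$ for the lasso along a generic path $\gamma$, and induct on the number of double points. Let $t$ be the last time at which $\gamma$ passes a double point, and let $s<t$ be the other passage. Push the strand at time $s$ along $\gamma|_{[t,1]}$ and over $x$, obtaining $\gamma'$. Put $\gamma''=\gamma|_{[0,s]}\gamma|_{[t,1]}$. Both paths have fewer double points than $\gamma$, and $\ell(\gamma)=\ell(\gamma'')^{\pm1}\ell(\gamma')\ell(\gamma'')^{\mp1}$.
\end{proof}

\subsection*{Quotients of a punctured surface group}
Let $C$ be a closed oriented surface, let $\Sigma$ be $C$ with eight punctures, and put $F=\pi_1\Sigma$. Fix an epimorphism $\pi_1C\to H$, and a \emph{sign} $F\to\{\pm1\}$ that sends each puncture loop to $-1$. Let $K$ be the kernel of the resulting epimorphism $F\to H\times\{\pm1\}$, let $R=k[H]$, and let $W$ be the $(-1)$-eigenspace of $(1,-1)$ in $H_1(K;k)$.

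Thus $W=H_1(\Sigma;R)$, where the coefficients are twisted by the sign. Because a puncture loop acts on $R$ as $-1$, the module $W$ is free of finite positive rank and the boundary circles of $\Sigma$ are $R$-acyclic. By Poincar\'e duality, the equivariant intersection form $\eta:W\times W\to R$ is unimodular. It satisfies $\eta(ru,r'w)=r\,\eta(u,w)\,\overline{r'}$, where the bar inverts group elements.

Put $\overline F=F/\ker(K\to W)$. In $\overline F$, every element over $(1,1)$ has order dividing $p$, and every element over $(1,-1)$ is an involution. In particular:
\begin{itemize}
\item[$(*)$] if a simple loop $c$ bounds a disc in $C$ containing one or three punctures, then $c^2=1$; if the disc contains two punctures, then $c^p=1$.
\end{itemize}
In this subsection $N$ denotes any quotient of $F$ that satisfies $(*)$ and through which $F\to\overline F$ factors.

An \emph{arc} is an embedded arc in $\Sigma$ joining two distinct punctures. Given an arc $\alpha$, let $F_\alpha$ be the fundamental group of the complement of a neighbourhood of $\alpha$, based on the boundary loop $m_\alpha$.

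\begin{lemma}\label{l:invert}
The image in $N$ of $\ker(F_\alpha\to\pi_1C)$ is generated by simple lassos, each of which inverts $m_\alpha$. Hence the elements of sign $+1$ in this kernel commute with $m_\alpha$ in $N$.
\end{lemma}

\begin{proof}
If $a\in F_\alpha$ is a simple lasso, then $a^2=(m_\alpha a)^2=1$ by $(*)$, so $a$ inverts $m_\alpha$. The kernel is normally generated in $F_\alpha$ by lassos and $m_\alpha$. In $N$ the last generator is redundant, because $m_\alpha^2=m_\alpha am_\alpha^{-1}a^{-1}$ and $m_\alpha^p=1$. Now apply Lemma \ref{l:lasso}.
\end{proof}

An \emph{arc vector} is the class in $W$ of a conjugate of some $m_\alpha^{\pm1}$. Suppose that two arcs meet only in one common endpoint, and let $a_1,a_2,a_3$ be the evident lassos, with $a_1$ about that endpoint. We say that the classes $s$ of $a_1a_2$ and $s'$ of $a_1a_3$ are \emph{adjacent}. In this case $\eta(s,s')=\pm2$, and $s'-s$ is the arc vector of $a_2a_3$. Moreover
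\begin{equation}\label{e:onto}
(\eta(\cdot,s),\eta(\cdot,s')):W\to R^2\quad\text{is onto},
\end{equation}
as one sees by joining the second and third punctures to a fourth.

If $s$ is the class of $m_\alpha$, then $\eta(\cdot,s)$ is, up to a unit, intersection with $\alpha$. So its kernel is the image of $H_1(\Sigma\smallsetminus\alpha;R)$. The latter is a quotient of $H_1(\Sigma\smallsetminus\alpha;k[\pi_1C])$, since the boundary map to $0$-chains is split surjective. Hence
\begin{equation}\label{e:perp}
\ker\eta(\cdot,s)\ \text{ consists of classes of elements of }\ \ker(F_\alpha\to\pi_1C\times\{\pm1\}).
\end{equation}
Let $t_s$ be the transvection $u\mapsto u+\eta(u,s)s$.

\begin{lemma}\label{l:span}
A non-empty set of arc vectors that is closed under adjacency spans $W$ over $k$. A $k$-subspace of $W$ that contains an arc vector and is invariant under all the $t_s$ equals $W$.
\end{lemma}

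\begin{proof}
Let $s$ belong to the set. By \eqref{e:perp} and Lemma \ref{l:invert} applied to $\overline F$, the kernel of $\eta(\cdot,s)$ is spanned by classes of products $a'a''$ of two simple lassos in $F_\alpha$. Each is a difference of two vectors adjacent to $s$, namely those of $a_1a''$ and $a_1a'$. So the span contains $\ker\eta(\cdot,s)$, and likewise $\ker\eta(\cdot,s')$ for $s'$ adjacent to $s$. These two kernels span $W$, by \eqref{e:onto}. For the second assertion, note that $t_{s'}(s)-s=\pm2s'$.
\end{proof}

Let $E\lhd N$ be the subgroup generated by all products of two conjugates of puncture loops. Note that $N/E$ is a quotient of $\pi_1C\times\{\pm1\}$.

\begin{proposition}\label{p:nil}
Suppose that $E$ is the image of $K$. Then $E/[E,E]=W$, the subgroup $[E,E]$ is central in $E$, and there is an additive surjection $\kappa:R\to[E,E]$ such that $[u,w]=\kappa(\eta(u,w))$ for all $u,w\in W$.
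\end{proposition}

\begin{proof}
Write $E_\alpha$ for the normal closure of $m_\alpha$ in $N$.

\emph{Step 1: if $\alpha$ and $\beta$ are disjoint, then $E_\alpha$ and $E_\beta$ commute.}
Choose a disc $D$, disjoint from $\beta$, containing $\alpha$ and one further puncture. Let $a_1,a_2,a_3$ be its standard lassos, with $m_\alpha=a_1a_2$, and let $F'=\pi_1(\Sigma\smallsetminus D)$. The group $N$ is generated by $F'$, $a_1a_2$ and $a_2a_3$. So the $F'$-conjugates of $a_1a_2$ and $a_2a_3$ generate a normal subgroup. By Lemma \ref{l:invert}, $m_\beta\in F'$ centralises this subgroup.

\emph{Step 2.} Let $\gamma$ be an arc, and let $\beta$ be an arc that crosses $\gamma$ once and has different endpoints. \emph{Then $E$ is normally generated by $m_\beta$ and the $m_\alpha$ with $\alpha$ disjoint from $\gamma$.}
Kill these elements. Let $a$ be a small loop about an endpoint of $\beta$, and take the base point on it. If $a'$ is a simple lasso in $\Sigma\smallsetminus\gamma$ about another puncture off $\gamma$, then $aa'$ encircles an arc disjoint from $\gamma$, so $a'=a$. By Lemma \ref{l:lasso}, $a$ is central in the image of $F_\gamma$.

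Let $b$ be the lasso that follows $\beta$ to the crossing and then follows $\gamma$ to one of its ends. The relation $m_\beta=1$ now reads $a\cdot bab^{-1}=1$, so $(ab)^2=1$. Also $(ab)^p=1$ by $(*)$. Thus $b=a$, and the same holds at the other end of $\gamma$. As $F_\gamma$ and $b$ generate $F$, all conjugates of puncture loops are equal to $a$, and $E$ has been killed.

\emph{Step 3: $[E,E]$ is central in $E$.}
Keep $\gamma$ and $\beta$ as in Step 2, and let $Q$ be the quotient of $N$ by the centraliser of $E_\gamma$. By Steps 1 and 2, the image of $E$ in $Q$ is the image of $E_\beta$. Attach disjoint arcs $\alpha,\alpha'$ to the two ends of $\beta$, missing $\gamma$, so that $\alpha\cup\beta\cup\alpha'$ is embedded. With standard lassos $a_1,\dots,a_4$ for this chain, $m_\alpha=a_1a_2$, $m_\beta=a_2a_3$ and $m_{\alpha'}=a_3a_4$. A Dehn twist about $m_\beta$ carries $\alpha$ and $\alpha'$ to disjoint arcs whose loops are $m_\alpha m_\beta^{-2}$ and $m_\beta^2m_{\alpha'}$.

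In $Q$ we have $m_\alpha=m_{\alpha'}=1$. So by Step 1 the normal closure of $m_\beta^2$, which is $E_\beta$, has abelian image. Thus $[E,E]$ centralises every $E_\gamma$, and these generate $E$ by Step 2.

\emph{Step 4.} The group $E/[E,E]$ is generated by conjugates of the $m_\alpha$. Each has order dividing $p$ and is inverted by a lasso. So $E/[E,E]$ is a quotient of $W$; as it maps onto $W$, the two are equal. The commutator is therefore biadditive on $W$.

If $s$ is an arc vector, then \eqref{e:perp} and Lemma \ref{l:invert} show that $[u,s]=\kappa_s(\eta(u,s))$ for a unique additive map $\kappa_s$ on $R$. If $s'$ is adjacent to $s$, then by \eqref{e:onto}
$$\kappa_{s'-s}(r'-r)=\kappa_{s'}(r')-\kappa_s(r)\qquad\text{for all }r,r'\in R,$$
whence $\kappa_s=\kappa_{s'}$. Lemma \ref{l:span} completes the proof.
\end{proof}

\subsection*{Norms}
We return to the data of Theorem \ref{t:B}. We may assume that $\dim V\ge2$. Let $k^d$ have a basis $(f_v)$ indexed by the elements $v\in V$, and define $q:k^d\to V$ by $q(f_v)=v$. Let $\Psi<\mathrm{GL}_d(k)$ be the group of monomial matrices. From now on
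$$H=G\times\Psi,\qquad R=k[H].$$
Let $\mathcal G$ be the finite set of non-trivial elements $(h_i,\psi)\in H$ of order prime to $p$. For $g\in\mathcal G$ put $\mathbf N_g=\sum_{x\in\<g\>}x$. On any module, $\mathbf N_g$ is a non-zero scalar times the projection onto the fixed space of $g$.

The dual $D=(k^d)^*$ is an absolutely simple right $k[\Psi]$-module, and $q\in V\otimes D$. Given $L$ as in Theorem \ref{t:B}(2), the map $r\mapsto(1\otimes q)r$ is an epimorphism $R\to L\otimes D$ of $(k[G],R)$-bimodules. Let $\fJ$ be its kernel.

\begin{lemma}\label{l:norm}
As a $(k[G],R)$-bimodule, $\fJ$ is generated by the $\mathbf N_g$, $g\in\mathcal G$, that it contains. Moreover $\fJ+\overline{\fJ}=R$.
\end{lemma}

\begin{proof}
We factor out norms that lie in $\fJ$ in three stages.

First consider the $\psi\in\Psi$ of order prime to $p$ with no eigenvalue $1$. This set is closed under conjugation, so its norms generate a two-sided ideal of $k[\Psi]$. Take a module for the quotient, and let $\chi(\psi)=\prod\psi_v^{s_v}$, with $s_v\in\Z/(p-1)$, be a weight of the diagonal subgroup. Then $\chi(\psi)\ne1$ whenever all $\psi_v\neq1$. With $\psi_v\ne1$, the factor $\psi_v^{s_v}$ can be made equal to $1$ if $s_v$ is not a unit, and to any value other than $1$ if $s_v$ is a unit. It follows that exactly one $s_v=s$ is non-zero, and that $s$ is a unit; in particular $s$ is odd.

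Let $\tau$ be a transposition of two coordinates other than $v$. Let $\psi$ be the diagonal matrix with $\psi_v=-1$ and all other entries equal to a fixed primitive cube root of unity. Then $\tau\psi$ has order $6$, has no eigenvalue $1$, and acts on the $\chi$-weight space as $-\tau$. So $\tau$ acts trivially there. Hence our module is a sum of the representations $\psi\mapsto\psi^{(s)}$, where the superscript raises matrix entries to the power $s$. Thus we have reduced $k[\Psi]$ to a quotient of $\prod_s\mathrm{Mat}_d(k)$.

Secondly, a non-zero vector $w\in k^d$ with at most three non-zero coordinates spans the fixed space of some $\psi\in\Psi$ with $\psi^6=1$: permute the support cyclically, with suitable scalars, and act by $-1$ elsewhere. If $q(w)=0$ then $\mathbf N_\psi\in\fJ$. Factoring out the right ideals generated by these norms leaves a quotient of $\bigoplus_s(k^d/\<w^{(s)}\>)\otimes D$. Among the $w$ are $f_0$, the $f_{\lambda v}-\lambda f_v$, and the $f_{v+v'}-f_v-f_{v'}$ with $v,v'$ independent.

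Modulo the corresponding $w^{(s)}$, the map $v\mapsto f_v$ is additive on independent pairs. It is therefore additive, since $\dim V\ge2$, and so $k$-linear. It also satisfies $f_{\lambda v}=\lambda^sf_v$. Thus the summands with $s\ne1$ vanish, and we have reduced $R$ to $k[G]\otimes V\otimes D$.

Thirdly, let $e_\lambda(h_i)\otimes v$ be a defining relation of $L$. Let $\psi$ be diagonal, with entry $\lambda^{-1}$ at $v$ and $-\lambda^{-1}$ elsewhere. As $h_i$ has odd order, the norm of $(h_i,\psi)$ has image a non-zero multiple of $e_\lambda(h_i)\otimes v\otimes f_v^*$. These elements generate the kernel of $k[G]\otimes V\otimes D\to L\otimes D$.

For the last assertion, let $z\in\Psi$ be the scalar matrix with entry $\lambda$, where $\lambda^2\neq1$. Then $z$ is central, $(z-\lambda)R\subset\fJ$, and $(z-\lambda^{-1})R\subset\overline\fJ$.
\end{proof}

\subsection*{A family of curves}

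\begin{proposition}\label{p:family}
There is a smooth projective curve $T$ of genus at least $2$, an affine open subset $T^\circ$, and a family $U\to T^\circ$ of curves with eight punctures, with fibre $\Sigma\subset C$. There is a normal crossing compactification of $U$, and an epimorphism
$$\pi_1U\to H\times\{\pm1\}\times\pi_1T^\circ$$
whose restriction to $F=\pi_1\Sigma$ is given by an epimorphism $\pi_1C\to H$ and a sign. These have the following properties.
\begin{enumerate}
\item[(a)] There is a section $\sigma:\pi_1T^\circ\to\pi_1U$ that centralises a puncture loop $a_1\in F$ and has trivial image in $H\times\{\pm1\}$. It sends loops around points of $T\smallsetminus T^\circ$ to local elements that act trivially on $W$.
\item[(b)] Local subgroups have finite image in $H$ and trivial image in $\pi_1T$.
\item[(c)] For each arc vector $s$, some element of $\sigma(\pi_1T^\circ)$ acts on $W$ as $\pm t_s$.
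\item[(d)] Simple loops in $\Sigma$ that bound discs in $C$ are local. The kernel of $\pi_1C\to H$ is normally generated by elements $v$ such that both $(v,1)$ and $(v,-1)$ are images of local elements of $F$.
\item[(e)] Each $(g,1)$ with $g\in\mathcal G$ is the image of a local element of $F$ that is freely homotopic to a simple loop crossed exactly once by some arc.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend the projective action of $G$, on $\Omega$ say, to $H$ by letting $\Psi$ act trivially. Choose a normal subgroup $G_0$ of finite index in $G$ that acts freely, and put $\Phi=H/G_0$. Let $\mathbf P$ be the projective space of the sum of three copies of the complex regular representation of $\Phi$. Let $Y=(\Omega\times\mathbf P)/H$, a normal projective variety, and let $Y^\circ$ be the image of the locus where $H$ acts freely. Its complement has codimension at least $3$, and $\pi_1Y^\circ=H$.

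Let $g\in\mathcal G$ fix $\omega\in\Omega$. Choose a general $g$-fixed vector $w_0$, and an eigenvector $w_1$ with eigenvalue $e^{2\pi i/|g|}$. The stabiliser of $[w_0]$ in $\Phi$ is $\<g\>$. So the points $(\omega,[w_0+zw_1])$, with $z\ne0$ small, project to a punctured disc in $Y^\circ$ whose core represents $g$. This disc lies on an algebraic curve $Z_g\subset Y$.

Embed $Y$ in a projective space and take $\delta$ large. By the Lefschetz theorem for smooth quasi-projective varieties \cite[II.5.1]{GM}, a general surface cut out by forms of degree $\delta$ lies in $Y^\circ$ and has fundamental group $H$. Take a general Lefschetz pencil of degree $\delta$ on it, and let $y_0$ be a base point of the pencil. Let $S$ be the space of $(\dim Y-1)$-tuples of forms of degree $\delta$ that vanish at $y_0$ and cut out, transversally, a smooth curve in $Y^\circ$. It is Zariski open in a vector space. For a member $C$, the map $\pi_1C\to H$ is onto, and its kernel is normally generated by the vanishing cycles of the pencil.

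Each of these vanishing cycles is the core of annuli of arbitrarily large modulus, missing $y_0$, on members of $S$. The same is true of some loop representing the conjugacy class of $g$, for each $g\in\mathcal G$. Indeed, some tuple of forms vanishes on $Z_g\cup\{y_0\}$ and is transversal at the general point of $Z_g$, hence along a small punctured disc as above. By the implicit function theorem, any compact annulus in this disc deforms to nearby members of $S$ with nearly the same modulus.

Now mark $y_0$ and seven further, freely moving points on the members of $S$. Pass to a finite cover $\mathcal S$ of the resulting parameter space on which a chosen sign is invariant under monodromy. Call a simple loop in $\Sigma$ \emph{$\e$-short} if it can be transported along a path in $\mathcal S$ to a loop of hyperbolic length less than $\e$.

For every $\e>0$, the loops that bound discs in $C$ are $\e$-short, since the punctures in a disc can be brought together. So are the cores of the annuli above, once their moduli are large and the punctures are placed outside them. Moving a puncture across an annulus changes the sign of its core. Placing a puncture at each end provides an arc that crosses the core once. Thus (d) and (e) will follow once we know that $\e$-short loops are local for some $\e$.

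Choose a normal crossing projective compactification of $\mathcal S$ to which the map to the Deligne--Mumford moduli space of stable pointed curves extends. Near a boundary point, after extracting roots of the boundary coordinates $z_i$, the family extends to a stable family. Each node has an equation $xy=\prod z_i^{n_i}$ with some $n_i>0$, and so persists along a component of the boundary. All sufficiently short geodesics on nearby members are vanishing cycles of these nodes. By compactness, there is an $\e>0$ such that every essential, non-peripheral $\e$-short loop is a vanishing cycle for some component of the boundary.

Let $T$ be a general complete intersection curve in the compactification, and put $T^\circ=T\cap\mathcal S$. Then $T$ meets every boundary component, and $\pi_1T^\circ\to\pi_1\mathcal S$ is onto \cite[II.5.1]{GM}. So these loops are vanishing cycles of the family $U\to T^\circ$.

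We are free to replace $T$ by a cyclic cover, of any prescribed degree, that is totally ramified over $T\smallsetminus T^\circ$ and over some points of $T^\circ$. The induced map of fundamental groups of the affine curves is onto, so the monodromy group and the set of vanishing cycles do not change. We may therefore assume that $T$ has genus at least $2$ and that the family has stable reduction. The minimal resolution of the stable model is a normal crossing compactification of $U$, in which vanishing cycles and puncture loops are local. This proves (d) and (e).

The map $U\to Y^\circ$ extends, as a map to $Y$, over the general point of each boundary curve. So meridians have finite order in $H$, and (b) follows.

To define $\sigma$, trivialise the normal bundle of the first marked section over $T^\circ$ and push that section into $U$. As the section maps to $y_0$, the image of $\sigma$ in $H$ is trivial. Extend the sign to $\pi_1U$ by making it trivial on the image of $\sigma$. If $\gamma$ encircles a point of $T\smallsetminus T^\circ$, then $\sigma(\gamma)$ is local. It acts on $F$ by a product of Dehn twists about disjoint local loops. These loops have finite order in $\overline F$, so a power of $\sigma(\gamma)$ acts trivially on $\overline F$. One more base change gives (a).

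Finally, rotating the two ends of an arc $\alpha$ once around each other is a loop in $\mathcal S$, because $m_\alpha$ has sign $+1$. Its monodromy is the Dehn twist about $m_\alpha$, up to twists about $a_1$. The former acts on $W$ as $t_s^{\pm1}$ and the latter act as $\pm1$, which gives (c).
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:B}.}
Put $B=\pi_1T$ and $M=D\otimes_{k[\Psi]}W$. Then $M$ is a free $k[G]$-module of finite positive rank, on which $B$ acts by Proposition \ref{p:family}(a).

(1) Write $M=\mathcal D\otimes_RW$, where $\mathcal D=k[G]\otimes D$, and extend $\eta$ to a pairing $M\times W\to\mathcal D$. Let $M'$ be a submodule, $x\in M'$ and $s$ an arc vector. By (c), $\eta(x,s)\otimes s\in M'$. The subspace $\{w:\eta(x,s)\otimes w\in M'\}$ is invariant under all the transvections, so it is $W$ by Lemma \ref{l:span}. Since arc vectors span $W$, we get $M'\supset\eta(M',W)\otimes W$. The reverse inclusion holds because $\eta$ is unimodular. The span of $\eta(M',W)$ is a $(k[G],R)$-sub-bimodule of $\mathcal D$, so it is $\fa\otimes D$ for an ideal $\fa$. Thus $M'=\fa M$.

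(2) The group $\pi_1U/\ker(K\to W)$ is an extension of $H\times\{\pm1\}\times\pi_1T^\circ$ by $W$. The involution $a_1$ is central modulo $W$ and inverts $W$. So its centraliser is a complement to $W$, and this complement contains the image of $\sigma$. Let $\pi'<\pi_1U$ be the preimage of $G\times\pi_1T^\circ$, a subgroup of finite index. Since $W/\fJ W=L\otimes_{k[G]}M$, we obtain an epimorphism
$$\rho:\pi'\longrightarrow W\rtimes(G\times\pi_1T^\circ)\longrightarrow (W/\fJ W)\rtimes(G\times B)=\G_L.$$
By (b), local subgroups have finite image. Let $\mathcal K\lhd\pi'$ be generated by the local elements in $\ker\rho$. By Lemma \ref{l:fill}, it is enough to prove that $\mathcal K=\ker\rho$.

Let $N$ be the quotient of $F$ by the local elements of $F$ that die in $\overline F$; these all lie in $\mathcal K$. By (d), $N$ satisfies $(*)$. For each $v$ as in (d), the relations $(v,1)^p=(v,-1)^2=1$ hold in $N/E$, so $(v,1)=1$ there. Hence $N/E=H\times\{\pm1\}$, and Proposition \ref{p:nil} applies.

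Let $W'\subset\fJ W$ be the image of $\mathcal K\cap K$ in $W$. It is invariant under $G\times B$. Suppose that $g\in\mathcal G$ and $\mathbf N_g\in\fJ$. Let $c$ be the element provided by (e), and let $u\in W$ be the class of $c^{|g|}$. Since $g$ fixes $u$, we have $u\in\mathbf N_gW\subset\fJ W$. Hence $c^{|g|}\in\mathcal K$ and $u\in W'$.

The arc that crosses $c$ once gives an arc vector $s$ with $\eta(u,s)=\pm2\mathbf N_g$. Applying $t_s$ to $u$, we find that $\mathbf N_gs\in W'$. By Lemma \ref{l:span}, $\{w:\mathbf N_gw\in W'\}=W$. Lemma \ref{l:norm} now shows that $W'=\fJ W$.

The image of $\mathcal K\cap K$ in $E$ is normal, so it contains $[\fJ W,W]$ and $[W,\fJ W]$. These are $\kappa(\fJ)$ and $\kappa(\overline\fJ)$. As $\fJ+\overline\fJ=R$, they generate $[E,E]$. Therefore $\mathcal K$ contains the kernel of $K\to W/\fJ W$. By (a), it also contains $\sigma(\gamma)$ for every loop $\gamma$ around a point of $T\smallsetminus T^\circ$. Together these normally generate $\ker\rho$.
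\qed

\section{Colourings}

This section proves Theorem \ref{t:C}. Its notation is independent of the previous section.

\subsection*{The group}
Consider the Fuchsian group
$$\Delta=\<\delta_1,\dots,\delta_7\mid\delta_1^7,\dots,\delta_7^7,\ \delta_1\cdots\delta_7\>.$$
Let $\Pi$ be the kernel of the map $\Delta\to\Z/7$ that sends each $\delta_j$ to $1$. On the closed Riemann surface $C=\HH^2/\Pi$, the $\delta_j$ all induce the same automorphism $\tau$, which has seven fixed points. The divisors
$$D_1=\{x_1=x_2\},\qquad D_2=\{x_2=x_3\},\qquad D_3=\{x_3=\tau x_1\}$$
in $C^3$ have normal crossings. Fix distinct odd primes $m_1,m_2,m_3$, to be specified later. Let $G$ be the quotient of $\pi_1(C^3\smallsetminus\bigcup D_i)$ by the $m_i$-th power of a meridian of $D_i$, for $i=1,2,3$. Put $K=\ker(G\to\Pi^3)$.

The components of the preimage of $\bigcup D_i$ in $(\HH^2)^3$ are
$$\{z_1=g_1z_2\},\qquad\{z_2=g_2z_3\},\qquad\{z_3=g_3z_1\},$$
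where $g_1,g_2\in\Pi$ and $g_3\in\Pi\delta_7$. We call them \emph{sites}, of the first, second and third kinds, and label them by the $g_i$. Three sites $g_1,g_2,g_3$ meet if and only if $g_1g_2g_3$ is conjugate in $\Delta$ to some $\delta_j$. We then say that the triple has \emph{type $j$}. The group $\Pi^3$ is transitive on the triples of each type.

The divisor $D_i$ is pulled back from a curve in $C^2$. Let $P_i$ be the fundamental group of the complement of this curve, modulo the $m_i$-th power of a meridian. It is an extension of $\Pi$ by the Fuchsian group $\Pi_i$ of $C$ with one cone point of order $m_i$. Surface groups are good in Serre's sense, so $P_i$ is residually finite and induces the full profinite topology on $\Pi_i$ \cite[I.2.6, Exercise 2]{Se3}.

The group $K_i=\ker(P_i\to\Pi^2)$ is the orbifold group of a plane with one cone point for each site $v$ of the $i$-th kind. So $K_i$ is a free product of cyclic groups $\<\mu_v\>$ of order $m_i$, generated by meridians. We choose the $\mu_v$ so that the plane is exhausted by discs whose orbifold groups are generated by subsets of the $\mu_v$.

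\begin{lemma}\label{l:G}
The maps $G\to P_i$ induce an isomorphism $K\cong K_1\times K_2\times K_3$. The group $G$ is residually finite and has a projective action in which the $\mu_v$ are elliptic, as are the products $\mu_{v_1}\mu_{v_2}\mu_{v_3}$ for triples of sites that meet.
\end{lemma}

\begin{proof}
The meridians of $D_i$ normally generate $K_i$ in $P_i$ and die in the other two groups, so the map on $K$ is onto.

Forgetting $x_3$ defines a surjective submersion, with connected fibres, from $C^3\smallsetminus\bigcup D_i$ to $\{x_1\ne x_2\}$. By \cite[Lemma 1.5]{No}, the kernel of $G\to P_1$ is the image of the fundamental group of a general fibre $C\smallsetminus\{x_2,\tau x_1\}$. Take the base point on a small loop $b$ about $x_2$, and let $c$ be a simple lasso about $\tau x_1$. Move $\tau x_1$ along the path of $c$ to $x_2$, keeping $x_1\ne x_2$. We arrive at a normal crossing of $D_2$ and $D_3$, so $b$ and $c$ commute in $G$.

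By Lemma \ref{l:lasso}, the normal closures of $b$ and $c$ in the fibre group have commuting images in $G$. Hence $\ker(K\to K_1)$ is a quotient of $K_2\times K_3$, compatibly with its map to $K_2\times K_3$. This proves the first assertion. It follows that $G$ embeds in $P_1\times P_2\times P_3$, so it is residually finite.

The local subgroups of $G$ are direct products of the cyclic groups generated by the meridians. Choose a normal subgroup $G_0$ of finite index that meets them trivially. The corresponding branched cover of $C^3$ is smooth and projective, with fundamental group $G_0$, and $G$ acts on its universal cover. Local subgroups have fixed points. Because $K$ is a direct product, each $\mu_{v_1}\mu_{v_2}\mu_{v_3}$ in the statement is conjugate in $K$ to a generator of a local subgroup.
\end{proof}

\subsection*{The ideals}
Choose $\theta:\Delta\to\mathrm{SU}(2)$ so that $\theta(\delta_j)$ has eigenvalues $e^{\pm2\pi i/7}$ for $j\le3$, and $\theta(\delta_j)=1$ for $j\ge4$. This is possible because the trace of a product of two matrices with these eigenvalues takes every value between $2\cos(4\pi/7)$ and $2$.

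Fix a small $\e>0$ and a finite $\e$-dense subset of $\mathrm{SU}(2)$, in the operator norm. Choose the $m_i$ to exceed the size of this set by at least $3$, and choose $p\equiv1\bmod 6m_1m_2m_3$. By Lemma \ref{l:G}, $G$ has no $p$-torsion.

For each $i$, designate three of the $m_i$-th roots of unity in $k$ as \emph{wildcards}, numbered $1,2,3$. Call the others \emph{colours}, and label them by points of the dense set, using every point. A \emph{letter} is an idempotent $e_\lambda(\mu_v)$. Three letters form a \emph{forbidden triple} if their sites form a triple of type $j$, their eigenvalues are colours, and the product of the labels is at distance more than $3\e$ from the conjugacy class of $\theta(\delta_j)$.

Let $I_0\subset k[K]$ be the ideal generated by the products of forbidden triples. For $l=1,2,3$, let $I_l\subset k[K]$ be the ideal generated by the letters whose eigenvalue is wildcard number $l$. These ideals are $G$-invariant. Define
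$$J_l=(I_0+I_l)\,k[G].$$
As the $m_i$ are coprime, the product of a forbidden triple is of the form $e_\lambda(\mu_{v_1}\mu_{v_2}\mu_{v_3})$. There are finitely many such products, and finitely many letters, up to conjugacy in $G$. So the $J_l$ have generators of the required kind.

A \emph{colouring} assigns a colour to every site so that no forbidden triple arises. It is \emph{periodic} if, on sites of each kind, it is constant on the cosets of a subgroup $\Pi'<\Pi$ that is normal and of finite index in $\Delta$.

\begin{lemma}\label{l:colour}
Colourings exist, but if $\e$ is small enough then none is periodic.
\end{lemma}

\begin{proof}
To obtain a colouring, give each site $g$ a colour whose label is within $\e$ of $\theta(g)$.

Suppose that there is a periodic colouring, and let $a,b,c$ be its labels on the three kinds of site. Write $\approx$ for equality up to an absolute constant times $\e$. For $g\in\Pi$ put $f(g)=c(g^{-1}\delta_7)^{-1}$. The triples of type $7$ show that $a(g)b(h)\approx f(gh)$. Hence $\phi(g)=f(g)f(1)^{-1}$ satisfies $\phi(gh)\approx\phi(g)\phi(h)$. Kazhdan \cite{Ka} proved that a unitary $\e'$-representation of an amenable group, with $\e'$ small, is uniformly within $2\e'$ of a representation. So $\phi\approx\phi'$ for a homomorphism $\phi':\Pi/\Pi'\to\mathrm U(2)$.

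Put $y_j=\delta_7^{j-1}\delta_j\delta_7^{-j}\in\Pi$, so that $y_1\cdots y_7=1$. The triple $(1,1,y_j\delta_7)$ has type $j$, and
$$a(1)b(1)c(y_j\delta_7)\approx\phi(y_j^{-1})^{-1}\approx\phi'(y_j).$$
So $\phi'(y_j)$ is close to a conjugate of $\theta(\delta_j)$. Passing to $\mathrm{PU}(2)=\mathrm{SO}(3)$, we obtain three rotations in a finite group, through angles close to $4\pi/7$, whose product is close to $1$. The tetrahedral, octahedral and icosahedral groups contain no such rotations. So the group is cyclic or dihedral, and the three rotations share an axis. The angle of their product is then close to $\pm4\pi/7$ or $\pm12\pi/7$, a contradiction.
\end{proof}

The normal form in the next proof is modelled on the description of free products by non-commutative differential forms in \cite{CQ}.

\begin{lemma}\label{l:proj}
For each letter there is a linear projection of $k[K]$ whose kernel is the ideal generated by that letter, and which preserves $I_0$ and the ideal generated by any other letter.
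\end{lemma}

\begin{proof}
Let $v$ be the site of the letter. Write the relevant factor $k[K_i]$ as a free product of algebras $S*A$, where $S=k[\<\mu_v\>]$ has the letters $e_\lambda$ at $v$ as a basis. Consider the words
\begin{equation}\label{e:words}
e_{\lambda_0}x_1e_{\lambda_1}\cdots x_ne_{\lambda_n}\qquad(n\ge0,\ x_j\in A,\ \lambda_j\ne\lambda_{j+1}\text{ for }1\le j<n).
\end{equation}
These form a basis of $S*A$ when the $x_j$ run over a basis of a complement to $k$ in $A$. Indeed, filter by the number of factors from $A$. For $n\geq 1$ the $n$-th graded piece is
$$S\otimes (A/k)\otimes (S/k)\otimes\dots\otimes (S/k)\otimes (A/k)\otimes S,$$
and all but any one of the $e_\lambda$ form a basis of $S/k$.

The same description applies to $(S/ke_\lambda)*A$. So the ideal generated by $e_\lambda$ is spanned by the basis words that contain $e_\lambda$. Project along it onto the span of the other basis words. This projection preserves the ideals generated by the other letters at $v$.

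Setting some $x_j=1$ in \eqref{e:words} gives $0$ or a shorter word of the same form. So the image of the projection is the span of all words \eqref{e:words} that avoid $e_\lambda$, and the projection commutes with passage to quotients of $A$. It therefore preserves the ideal generated by a letter at any other site.

Now take the tensor product with the identity on the other two factors of $k[K]$. The ideal generated by the product of a forbidden triple is the tensor product of three ideals generated by letters, so it is preserved.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:C}.}
(1) A colouring defines a character of $K$ that kills $I_0+I_1+I_2+I_3$. So this ideal is proper in $k[K]$, and $J_1+J_2+J_3$ is proper in $k[G]$.

Suppose that the quotient had a non-zero finite module. After extending scalars to $\overline k$, it would contain a simple $K$-submodule $W_1\otimes W_2\otimes W_3$. At each site $v$ of the $i$-th kind, consider the eigenvalues of $\mu_v$ on $W_i$. They are colours, and any choice of one eigenvalue at each site is a colouring. The set of eigenvalues is unchanged when $v$ is moved by an element of $G$ that acts trivially on the module. So there is a periodic choice, contrary to Lemma \ref{l:colour}.

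(2) By symmetry it suffices to treat $J_1+J_2$. Put $I=I_0+I_1+I_2$, and write $*$ for wildcard number $3$. Each $k[K_i]$ has a basis of reduced words in the letters with eigenvalue other than $*$, and triples of such words form a basis of $k[K]$. The ideal $I$ is spanned by the basis elements that involve a wildcard or a forbidden triple.

Let $x\in k[G]$ be non-zero modulo $J_1+J_2$. After translating $x$ and changing it modulo this ideal, we may write $x=x_1+\sum x_tt$, where $x_t\in k[K]$, $t\in G\smallsetminus K$, and $x_1$ is a non-zero combination of basis elements outside $I$. Let $X$ be the set of letters in one of these basis elements.

Let $K_i'<K_i$ be the group of a disc, from our exhaustion, that contains all the sites of the $i$-th kind occurring in $x_1$. There is an algebra endomorphism of $k[K_i']$ that fixes the letters of $X$ and kills the other letters with eigenvalue different from $*$. The tensor product of these three endomorphisms does not kill $x_1$. As the $K_i'$ are residually finite, we can pull back finite modules to obtain finite $K_i'$-modules $W_i$ such that $x_1$ acts non-trivially on $W=W_1\otimes W_2\otimes W_3$. Every letter acting non-trivially on $W_i$ lies in $X$ or has eigenvalue $*$. Replacing $W_i$ by the sum of $p-1$ copies, we may assume that $K_i'$ and the scalars act with determinant $1$.

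Choose $\Pi'<\Pi$, normal and of finite index in $\Delta$, so that:
\begin{itemize}
\item the three discs embed in $\HH^2/\Pi'$;
\item the genus of $\HH^2/\Pi'$ exceeds the commutator width of each of the finite perfect groups $\mathrm{SL}(W_i)$;
\item if $g_1,g_2,g_3$ are sites of letters in $X$ and $g_1g_2g_3$ is not conjugate to $\delta_j$ in $\Delta$, then it is not conjugate to $\delta_j$ in $\Delta/\Pi'$.
\end{itemize}
The last condition can be met because an element of $\Pi\delta_7$ either has infinite order or is conjugate to some $\delta_j$, and the $\delta_j$ are distinct in $H_1(\Delta;\Z)$.

The preimage of $\Pi'$ in $\Pi_i$ is the orbifold group of $\HH^2/\Pi'$ with one cone point for each coset of sites, and it contains $K_i$. By the first two conditions, the action of $K_i'$ on $W_i$ extends to this group, with the loops about the cone points outside the disc acting as the scalar $*$. A letter of $K_i$ that acts non-trivially now has eigenvalue $*$, or is obtained from a letter of $X$ by moving its site within a $\Pi'$-coset. By the third condition, $I$ annihilates $W$.

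Since $P_i$ induces the full profinite topology on $\Pi_i$, the group $K$ acts on $W$ through its image $\overline K$ in some finite quotient $\overline G$ of $G$. We may assume that none of the elements $t$ maps into $\overline K$. The finite module $\mathrm{Ind}_{\overline K}^{\overline G}W$ is annihilated by the $G$-invariant ideal $I$, and hence by $J_1+J_2$. It is not annihilated by $x$.

(3) As $k[G]$ is free over $k[K]$, it suffices to prove the corresponding identity in $k[K]$. Suppose that $x=y+x_2=y'+x_3$, with $y,y'\in I_1$ and $x_l\in I_0+I_l$. The elements $y$ and $y'$ lie in the ideal generated by finitely many of the letters that generate $I_1$. Let $Q$ be a composite of the projections that Lemma \ref{l:proj} provides for these letters. Then $Qy=Qy'=0$ and $x-Qx\in I_1$, while
$$Qx=Qx_2=Qx_3\in(I_0+I_2)\cap(I_0+I_3).$$
This proves one inclusion, and the other is obvious.
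\qed

\section{Local systems and torsion}\label{s:local}

For a commutative ring $A$, let $\mathrm{Rep}_A(\G)$ be the tensor category of finitely presented $A$-modules with an action of $\G$. Grothendieck \cite{Gr} proved that if a homomorphism of finitely generated groups induces an isomorphism of profinite completions, then restriction is an equivalence between these categories, for every $A$. So the surfaces in Theorem \ref{t:A} have equivalent tensor categories of local systems over every commutative ring, compatibly with change of rings and with the fibre functors. Their fundamental groups are nevertheless residually finite and pairwise non-isomorphic.

Each $\G_j$ contains an infinite elementary abelian $p$-group. Thus these residually finite K\"ahler groups are not virtually torsion-free, and by Selberg's lemma they are not linear in characteristic zero.

\end{document}
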